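# Zero-bias resistance of superconductor-normal metal-superconductor junctions with a fluctuating phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear d.c. conductance of a long superconductor-normal metal-superconductor junction is calculated including thermal fluctuations of both the phase and the occupations of the Andreev levels. The known Debye conductance, proportional to the inelastic time $\tau_{in}$, turns out to be an upper bound. It is asymptotically exact if and only if $\ln(1+\Gamma\tau_{in})\ll1+\lambda$, where $\Gamma$ is the diffusion coefficient of the phase and $\lambda$ measures its coupling to the occupations. At strong coupling and larger $\tau_{in}$, only a part of the period of the phase contributes to the Debye loss. The conductance finally saturates at a value which is exponentially large in $\lambda$, although the equilibrium critical current is negligible.

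---

A superconductor-normal metal-superconductor (SNS) junction whose length $L$ exceeds $L_T=\sqrt{\hbar D/T}$ has an exponentially small critical current. Its conductance nevertheless remains sensitive to the phase difference $\chi$. Zhou and Spivak$^{[1]}$ showed that the largest phase-sensitive term can come from Debye relaxation: the Andreev levels move with $\chi$ and carry their occupations along, while inelastic collisions restore equilibrium. Their estimate is $\delta G_3\sim G_NE_c^2\tau_{in}/\hbar T$. Here $D$ is the electron diffusion coefficient, $T$ the temperature, $G_N$ the normal conductance, $E_c=\hbar D/L^2$, and $\tau_{in}$ the inelastic time. In the relaxation time approximation the full expression is$^{[2]}$

$$
\delta G_3(\chi)=\Big(\frac{2e}{\hbar}\Big)^2\frac{\tau_{in}}{T}\sum_k f_k(1-f_k)\,(\partial_\chi\epsilon_k)^2, \tag{1}
$$

where $\epsilon_k(\chi)$ are the levels and $f_k$ their Fermi factors. The mechanism has since been incorporated in theories of the admittance$^{[3,4]}$ and of the current-voltage characteristic$^{[2,5]}$. In the latter, its contribution to the linear conductance is $\overline{\delta G_3}$. A bar denotes the average over a period of $\chi$.

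These theories treat $\chi(t)$ as a regular function of time. At $L\gg L_T$, however, no equilibrium potential holds the phase, and Nyquist noise makes it diffuse. If $G_0$ is the conductance without the Debye term, the diffusion coefficient and the corresponding dimensionless parameter are

$$
\Gamma=\Big(\frac{2e}{\hbar}\Big)^2\frac{T}{G_0},\qquad \kappa=\Gamma\tau_{in}. \tag{2}
$$

At $0.1$ K and $G_0^{-1}=1\,\Omega$, one has $\Gamma\approx10^7\,{\rm s}^{-1}$. The phase winds regularly only at voltages $eV\gg\hbar\Gamma$, as noted in Ref. [1], whereas Eq. (1) needs $eV\ll\hbar/\tau_{in}$. The two conditions are compatible only at $\kappa\ll1$, and they exclude the limit $V\to0$.

The occupations fluctuate too, producing supercurrent noise$^{[6,7]}$. For the phase this noise is a random Josephson potential with lifetime $\tau_{in}$ and amplitude of order $T\sqrt\lambda$, where

$$
\lambda=\frac{E_g^3}{\delta_0T^2}. \tag{3}
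$$

Here $E_g$ is the minigap at $\chi=0$ and $\delta_0$ is the level spacing of the normal region. For transparent contacts $\lambda\sim(\hbar G_N/e^2)(E_c/T)^2$, which can be large even at $L\gg L_T$.

Both kinds of fluctuations have been considered before. Averin, Bardas and Imam$^{[8]}$ extended the theory of phase diffusion$^{[9]}$ to fluctuating occupations. They solved their equations for ballistic point contacts which equilibrate only at the gap edge, and discussed the limit of fast relaxation. Argaman$^{[10]}$ studied an SNS model with a single relaxing mode and Langevin forces. He found numerically that thermal noise counteracts the enhancement of the zero-bias conductance, and argued that nonthermal noise can make this conductance exponentially large. Dean and Démery$^{[11]}$ treated the related problem of a particle coupled to a Gaussian field, in the limits of a fast field and of weak coupling. To our knowledge, the resistance of the junction has not been derived when neither $\kappa$ nor $\lambda$ is small.

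In this paper we study the conductance $G=\lim_{I\to0}I/V$ at arbitrary $\kappa$ and $\lambda$. We first show that the Debye result bounds $G$ from above for any collision integral, and that $G$ saturates as $\tau_{in}\to\infty$. We then obtain two-sided bounds which determine $G$ at small $\lambda$ for all $\kappa$, and at small $\kappa$ for all $\lambda$. The main result is the solution at large $\lambda$, Eqs. (17) and (18). It follows that $G-G_0\simeq\overline{\delta G_3}$ if and only if

$$
\ln(1+\kappa)\ll1+\lambda . \tag{4}
$$

Thus at strong coupling the Debye formula holds in an exponentially wider range than $\kappa\ll1$, and outside this range it overestimates the conductance.

We begin with the kinetic model of Ref. [8], written for an arbitrary spectrum. A state is specified by $\chi$ and the occupation numbers $n=\{n_k\}$. It has energy $W=W_0(\chi)+\sum_k\epsilon_k(\chi)n_k$ and carries the current $(2e/\hbar)\partial_\chi W$. The equilibrium distribution $P(\chi,n)\propto e^{-W/T}$ is normalized on one period, and $\langle\dots\rangle$ denotes the average with it. The rest of the current flows through $G_0$, which includes any external shunt. For the moment $G_0$ may depend on $\chi$, so it can contain the interference corrections of Ref. [1].

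Collisions change $n$ at fixed $\chi$, with rates $w_\chi$ that obey detailed balance and connect all states. At bias current $I$, the mean rate of change of a function $u(\chi,n)$ is

$$
\mathcal Lu=\frac1P\,\partial_\chi(\Gamma P\,\partial_\chi u)+{\rm St}\,u+\frac{\hbar I}{2eT}\,\Gamma\,\partial_\chi u,
\qquad
{\rm St}\,u=\sum_{n'}w_\chi(n\to n')\,[u(\chi,n')-u(\chi,n)]. \tag{5}
$$

The conductance obeys a variational principle of a standard type$^{[12]}$:

$$
\Big(\frac{2e}{\hbar}\Big)^2\frac TG=\min_u\mathcal E[u],\qquad
\mathcal E[u]=\big\langle\Gamma(\partial_\chi u)^2-u\,{\rm St}\,u\big\rangle . \tag{6}
$$

The minimum is over functions with $u(\chi+2\pi,n)=u(\chi,n)+2\pi$. By detailed balance, $-{\rm St}$ is symmetric and nonnegative at each $\chi$.

To verify Eq. (6), note that the minimizer $u_*$ satisfies $\mathcal Lu_*=0$ at $I=0$. Since $u_*-\chi$ is bounded, $\chi$ and $u_*$ have the same drift velocity. To first order in $I$ this velocity is $(\hbar I/2eT)\langle\Gamma\partial_\chi u_*\rangle$. Stationarity of $\mathcal E$ under the periodic variation $u_*-\chi$ gives $\langle\Gamma\partial_\chi u_*\rangle=\mathcal E[u_*]$. The Josephson relation then yields Eq. (6).

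Two general bounds follow. Let $\langle\dots\rangle_\chi$ be the equilibrium average at fixed $\chi$, and put $j=(\partial_\chi W-\langle\partial_\chi W\rangle_\chi)/T$. Then

$$\partial_\chi\langle u\rangle_\chi=\langle\partial_\chi u\rangle_\chi-\langle ju\rangle_\chi .$$

If ${\rm St}\,\psi=-j$, the Kubo formula reads

$$\langle j\psi\rangle_\chi=\int_0^\infty\langle j(t)j(0)\rangle_\chi\,dt=\Big(\frac{\hbar}{2e}\Big)^2\frac{\delta G_3(\chi)}{T}.$$

This defines $\delta G_3$ for any collision integral, and reduces to Eq. (1) in the relaxation time approximation. The Cauchy inequality gives $\langle ju\rangle_\chi^2\le\langle j\psi\rangle_\chi\langle-u\,{\rm St}\,u\rangle_\chi$, and hence

$$
(\partial_\chi\langle u\rangle_\chi)^2\le\Big(\frac{\hbar}{2e}\Big)^2\frac{G_0+\delta G_3}{T}\,\big\langle\Gamma(\partial_\chi u)^2-u\,{\rm St}\,u\big\rangle_\chi .
$$

The function $\langle u\rangle_\chi$ increases by $2\pi$ over a period. The distribution of $\chi$ is proportional to $e^{-U/T}$, where $U(\chi)$ is the equilibrium Josephson energy. Applying the Cauchy inequality to the integral over $\chi$ with this weight, we get

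$$
G\le\overline{e^{-U/T}}\;\;\overline{(G_0+\delta G_3)\,e^{U/T}} . \tag{7}
$$

The right side is the Ambegaokar-Halperin conductance$^{[9]}$ with the Debye term added to the friction.

The second bound is obtained by dropping the collision term from $\mathcal E$. Each $n$ then gives a one-dimensional problem, with minimizer $\partial_\chi u\propto1/\Gamma P$. Therefore

$$
G\le G_\infty,\qquad
\Big(\frac{2e}{\hbar}\Big)^2\frac{T}{G_\infty}=\sum_n(2\pi)^2\Big[\int_0^{2\pi}\frac{d\chi}{\Gamma P(\chi,n)}\Big]^{-1}. \tag{8}
$$

Substituting the same minimizer in the full $\mathcal E$ shows that $G\to G_\infty$ when all collision rates are scaled to zero. The approach is monotonic, by Eq. (6). Thus the growth $G\propto\tau_{in}$ cannot continue indefinitely.

Let us now turn to $L\gg L_T$. Here we put $U=0$ and $G_0={\rm const}$, and use the relaxation time approximation. The levels which move with $\chi$ lie at energies $\epsilon\sim E_g\ll T$. At fixed $\chi$, the variables $\xi_k=1-2n_k-\epsilon_k(\pi)/2T$ are independent, with unit variance and mean

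$$
a_k(\chi)=\frac{\epsilon_k(\chi)-\epsilon_k(\pi)}{2T},\qquad a(\chi)=\sqrt\lambda\,\alpha(\chi). \tag{9}
$$

We regard $a(\chi)$ as a curve in the Euclidean space of vectors $\xi=\{\xi_k\}$. There are about $E_g/\delta_0$ moving levels, so the rescaled curve $\alpha$ has a size of order one and a shape fixed by the type of junction. Time reversal symmetry gives $\alpha(-\chi)=\alpha(\chi)$: during one period, the arc from $\alpha(0)$ to $\alpha(\pi)$ is traversed forth and back.

The current involves only sums of many weakly coupled $\xi_k$. In the limit $E_g/T\to0$ at fixed $\lambda$, these variables can therefore be treated as Gaussian. The collision term in $\mathcal E$ is $\tau_{in}^{-1}\sum_kf_k(1-f_k)[u(n_k=1)-u(n_k=0)]^2$, and it becomes $\tau_{in}^{-1}|\nabla u|^2$, with the gradient taken in $\xi$. Eqs. (6) and (1) take the form

$$
\frac{G_0}{G}=\min_u\Big\langle(\partial_\chi u)^2+\frac1\kappa|\nabla u|^2\Big\rangle,
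\qquad \delta G_3(\chi)=G_0\,\kappa\,|a'(\chi)|^2 . \tag{10}
$$

In this average $\chi$ is uniform, and $\eta=\xi-a(\chi)$ is an independent standard Gaussian vector. This central-limit step is the last approximation. Everything below is derived from Eq. (10), for any number of components of $\xi$.

We denote by $d$ the diameter of the arc $\alpha$, and by $\rho$ the radius of the smallest ball containing it. We assume that $\alpha$ is continuously differentiable on $[0,\pi]$, and that $v\cdot\alpha'(\chi)>0$ on $(0,\pi)$ for some fixed vector $v$. The latter means that some weighted sum of the levels is monotonic in $\chi$. It is natural because the unweighted sum determines the ground state energy, whose derivative is the zero-temperature supercurrent.

All upper bounds on $G$ will come from one inequality. Take any closed curve $b(\chi)$ and any vector $\eta$. Along the loop $\xi=b(\chi)+\eta$, the total derivative $\partial_\chi u+b'\cdot\nabla u$ has mean value one, and

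$$(\partial_\chi u+b'\cdot\nabla u)^2\le(1+\kappa|b'|^2)\big[(\partial_\chi u)^2+\kappa^{-1}|\nabla u|^2\big].$$

The Gaussian weight on this loop equals the standard Gaussian density of $\eta$ times $\exp[-\eta\cdot(b-a)-|b-a|^2/2]$. Applying the Cauchy inequality along each loop and integrating over $\eta$, we find

$$
\frac{G_0}{G}\ge\Big\langle\frac1{Y(\eta)}\Big\rangle,\qquad
Y(\eta)=\overline{(1+\kappa|b'|^2)\exp\big[\eta\cdot(b-a)+\tfrac12|b-a|^2\big]} . \tag{11}
$$

The choice $b=a$ reproduces Eq. (7). For constant $b$, the right side is exactly $G_0/G_\infty$. Since $\langle1/Y\rangle\ge1/\langle Y\rangle$, we also have the simpler bound

$$
\frac{G}{G_0}\le\overline{(1+\kappa|b'|^2)\,e^{|b-a|^2}} . \tag{12}
$$

Consider first small $\lambda$ or small $\kappa$. Let $a_m$ be the Fourier coefficients of $a(\chi)$, and choose $b_m=a_m/(1+m^2\kappa)$. Then

$$
\overline{|b-a|^2+\kappa|b'|^2}=S\equiv\sum_{m\ne0}|a_m|^2\frac{m^2\kappa}{1+m^2\kappa}. \tag{13}
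$$

This $b$ is an average of $a$ with a positive kernel, the Green function of $1-\kappa\partial_\chi^2$. Hence $|b-a|^2\le\lambda d^2$. Using $e^x\le1+xe^x$ in Eq. (12), we get $G/G_0\le1+e^{\lambda d^2}S$.

For the opposite bound, take $u=h(\chi)+c(\chi)\cdot(\xi-a(\chi))$ in Eq. (10). The functional equals

$$\overline{(h'-c\cdot a')^2+|c'|^2+|c|^2/\kappa}.$$

Put $c=t\kappa b'$, so that $\overline{c\cdot a'}=tS$, and $h'=c\cdot a'+1-tS$. The functional becomes $(1-tS)^2+t^2S$, whose minimum over $t$ is $1/(1+S)$. As a result, at all $\lambda$ and $\kappa$,

$$
S\le\frac{G-G_0}{G_0}\le\min\Big\{\kappa\,\overline{|a'|^2},\;e^{\lambda d^2}S\Big\}. \tag{14}
$$

The sum $S$ is the analogue of the lowest-order result of Ref. [11]. Eq. (14) shows that it is a lower bound at any coupling, and that its relative error at $\lambda\ll1$ is $O(\lambda)$ uniformly in $\kappa$. In that limit, the contribution of the $m$-th harmonic of the levels to $\overline{\delta G_3}$ is reduced by the factor $1+m^2\Gamma\tau_{in}$. At $\kappa\to0$ the ratio $S/(\kappa\overline{|a'|^2})$ tends to one independently of $\lambda$, so the Debye formula holds there uniformly in $\lambda$.

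The approach to saturation can be bounded just as explicitly. From now on we take trial functions odd in $\chi$. It is then enough to specify them on $[0,\pi]$, with $u=0$ at $\chi=0$ and $u=\pi$ at $\chi=\pi$. The minimizer at $\kappa=\infty$ is $u=\pi q$, where $q$ is the fraction of $\int_0^\pi e^{|\xi-a(\chi')|^2/2}d\chi'$ which comes from $\chi'<\chi$. Differentiation gives $\nabla q=q(1-q)(a_>-a_<)$, where $a_>$ and $a_<$ are weighted means of $a$ over the two intervals. Hence $|\nabla q|\le\sqrt\lambda\,d/4$, and

$$
\frac{G_0}{G_\infty}\le\frac{G_0}{G}\le\frac{G_0}{G_\infty}+\frac{\pi^2\lambda d^2}{16\,\kappa}. \tag{15}
$$

To estimate $G_\infty$, place the constant $b$ at the center of the smallest ball containing $a$. Then $Y\le\exp(M+\lambda\rho^2/2)$, where $M=\max_\chi|\eta\cdot(b-a)|$. We have $M\le|\eta\cdot(b-a(0))|+\int_0^\pi|\eta\cdot a'|d\chi$, so $\langle M\rangle=O(\sqrt\lambda)$. Jensen's inequality gives

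$$
\ln\frac{G_\infty}{G_0}\le\frac{\lambda\rho^2}{2}+O(\sqrt\lambda). \tag{16}
$$

We come now to strong coupling, $\lambda\gg1$. Occupations equilibrated at phase $\chi$ create the potential $T|a(\chi')-a(\chi)|^2/2$ for the phase $\chi'$. The phase is trapped in this well and moves only as fast as the occupations relax, which produces the Debye friction. By time reversal symmetry, there is an equally deep well at $-\chi$. If the barrier between the wells is lower than $T\ln\kappa$, the phase jumps across before the occupations change. The interval between the wells is then passed without Debye loss.

To make this precise, let $\chi_-(r)$ be the largest $\chi\in[0,\pi]$ for which the whole arc $\alpha([0,\chi])$ lies within distance $r$ of $\alpha(\chi)$. Let $\chi_+(r)$ be the smallest $\chi$ for which the same is true of the arc $\alpha([\chi,\pi])$. In particular, $\chi_-(0)=0$ and $\chi_+(0)=\pi$. Let $\lambda\to\infty$ with $\kappa$ bounded away from zero and $2\ln\kappa/\lambda\to r^2$. We will show that

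$$
G=[1+o(1)]\int_{\chi_-(r)}^{\chi_+(r)}\frac{d\chi}{\pi}\,\delta G_3(\chi)\qquad\text{for } r<\rho, \tag{17}
$$

$$
G=[1+o(1)]\,G_\infty,\qquad \ln\frac{G_\infty}{G_0}=[1+o(1)]\,\frac{\lambda\rho^2}{2}\qquad\text{for } r>\rho. \tag{18}
$$

Eq. (17) requires that $\chi_-(r)<\chi_+(r)$ and that the monotonic functions $\chi_\pm$ be continuous at $r$. Even without these conditions, $G$ is of order $\kappa\lambda G_0$ at all $r<\rho$.

Both conditions hold at all $r<\rho$ if every level is monotonic on $[0,\pi]$. Indeed, in that case $(\alpha(\chi)-\alpha(0))\cdot(\alpha(\chi)-\alpha(\pi))\le0$, so that $\rho=d/2=|\alpha(0)-\alpha(\pi)|/2$. The points $\chi_\pm$ are where the arc is at distance $r$ from its ends. These distances are strictly monotonic in $\chi$, which gives continuity, and the triangle inequality gives $\chi_-<\chi_+$.

We first derive the upper bound in Eq. (17). At $r=0$ it is contained in Eq. (14). At $r>0$, take $r_1<r$ and put $\chi_1=\chi_-(r_1)$, $\chi_2=\chi_+(r_1)$. In Eq. (11) choose $b=a(\chi)$ for $\chi_1\le|\chi|\le\chi_2$, $b=a(\chi_1)$ for smaller $|\chi|$, and $b=a(\chi_2)$ for larger $|\chi|$. Then $|b-a|^2\le\lambda r_1^2$ everywhere, and

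$$
Y\le\kappa\int_{\chi_1}^{\chi_2}\frac{d\chi}{\pi}|a'|^2+\exp\Big(M+\frac{\lambda r_1^2}{2}\Big),
\qquad M=\max_\chi|\eta\cdot(b-a)|\le\int_0^\pi|\eta\cdot a'|\,d\chi . \tag{19}
$$

Since $\langle M\rangle=O(\sqrt\lambda)$, the probability that $M>\lambda^{3/4}$ tends to zero. Outside this event the second term is $o(\kappa)$, because $r_1<r$. Eq. (11) therefore gives $G\le[1+o(1)]\int_{\chi_1}^{\chi_2}\delta G_3\,d\chi/\pi$. Letting $r_1\to r$ we obtain the upper bound.

The lower bounds need trial functions which are independent of $\chi$ except on a set of exponentially small probability. We let them depend only on the projection of $\xi$ on a fixed finite-dimensional subspace containing $v$. The functional in Eq. (10) is then that of the projected curve. As the subspace grows, this curve and its derivative converge uniformly to $\alpha$ and $\alpha'$, so the strict inequalities used below are preserved. We may thus suppose that $\alpha$ has finitely many components.

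Put $y=\xi/\sqrt\lambda$ and fix $r'<\rho$. Let $\sigma(t)$ be a smooth function which vanishes at $t\le r'$, is positive at $t>r'$, and equals one at large $t$. Define

$$
z(\chi,y)=\frac{\int_0^\chi\sigma(|y-\alpha(\chi')|)\,d\chi'}{\int_0^\pi\sigma(|y-\alpha(\chi')|)\,d\chi'} . \tag{20}
$$

No ball of radius $r'$ contains the arc, so the denominator is positive. It is continuous, and equals $\pi$ at large $|y|$, so it is bounded away from zero. Hence $z$ has bounded first derivatives, independent of $\lambda$.

Moreover, $\partial_\chi z=0$ unless $|\eta|>r'\sqrt\lambda$, an event of probability $\exp[-\lambda r'^2/2+O(\ln\lambda)]$. The trial function $u=\pi z$ gives

$$
\frac{G_0}{G}\le\exp\Big[-\frac{\lambda r'^2}{2}+O(\ln\lambda)\Big]+\frac{C}{\kappa\lambda}, \tag{21}
$$

with $C$ independent of $\lambda$ and $\kappa$. Putting $\kappa=\infty$, letting $r'\to\rho$ and using Eq. (16), we obtain the exponent in Eq. (18). At $r>\rho$ the last term of Eq. (15) is exponentially smaller than $G_0/G_\infty$, which completes the derivation of Eq. (18). At $r<\rho$ we can choose $r'>r$. Then Eqs. (21) and (14) show that $G$ is of order $\kappa\lambda G_0$.

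It remains to find the coefficient at $r<\rho$. This time fix $\chi_1,\chi_2$ with $\chi_-(r)<\chi_1<\chi_2<\chi_+(r)$. By the definition of $\chi_\pm$ and compactness, there is an $r'$ between $r$ and $\rho$ with the following property. For every $\chi\ge\chi_1$ the arc $\alpha([0,\chi])$ has a point farther than $r'$ from $\alpha(\chi)$, and for every $\chi\le\chi_2$ so does the arc $\alpha([\chi,\pi])$. With this $r'$ in Eq. (20), there is a $z_0>0$ such that

$$z(\chi,\alpha(\chi))\ge z_0\ \text{ for }\chi\ge\chi_1,\qquad z(\chi,\alpha(\chi))\le1-z_0\ \text{ for }\chi\le\chi_2 .$$

Next take a smooth vector function $c(\chi)$ with compact support inside $(\chi_1,\chi_2)$. Put $h(\chi)=\int_0^\chi c\cdot\alpha'\,d\chi'$, and normalize $c$ so that $h(\pi)=\pi$. Define $X(y)$ by $v\cdot\alpha(X)=v\cdot y$, continuing it by the constants $0$ and $\pi$ outside the range of $v\cdot\alpha$. The function

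$$
F(y)=h(X)+c(X)\cdot\big(y-\alpha(X)\big) \tag{22}
$$

is continuously differentiable, and both $F$ and its gradient grow at most linearly. At $y=\alpha(\chi)$ we have $X=\chi$, and the terms containing $\nabla_yX$ cancel because $h'=c\cdot\alpha'$. Thus $\nabla_yF=c(\chi)$ on the arc. Also, $F=0$ near the part of the arc with $\chi\le\chi_1$, and $F=\pi$ near the part with $\chi\ge\chi_2$.

Finally, let $A(t)$ be smooth, with $A(0)=0$ and $A(t)=1$ at $t\ge z_0/2$, and take

$$
u=F\,A(z)+(\pi-F)\,\big[1-A(1-z)\big]. \tag{23}
$$

This function equals $0$ at $\chi=0$ and $\pi$ at $\chi=\pi$, for all $y$. It depends on $\chi$ only through $z$, so $\langle(\partial_\chi u)^2\rangle$ is at most $\exp[-\lambda r'^2/2+O(\ln\lambda)]=o(1/\kappa\lambda)$.

Near every point $(\chi,\alpha(\chi))$ the function $u$ coincides with $F$. Indeed, for $\chi_1\le\chi\le\chi_2$ both $A(z)$ and $A(1-z)$ equal one there. For $\chi<\chi_1$ we have $F=0$ and $A(1-z)=1$, and for $\chi>\chi_2$ we have $F=\pi$ and $A(z)=1$. Since $y=\alpha(\chi)+\eta/\sqrt\lambda$, dominated convergence gives

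$$
\frac{G_0}{G}\le\frac{1}{\kappa\lambda}\Big[\int_0^\pi\frac{d\chi}{\pi}|c|^2+o(1)\Big]. \tag{24}
$$

Under the condition $h(\pi)=\pi$, the infimum of the integral is $\big[\int_{\chi_1}^{\chi_2}|\alpha'|^2d\chi/\pi\big]^{-1}$. It is approached as $c$ tends to a multiple of $\alpha'$ on $(\chi_1,\chi_2)$. Letting $\chi_{1,2}\to\chi_\mp(r)$, we obtain the lower bound in Eq. (17).

We can now justify the criterion (4). Its precise meaning is that the ratio $R=(G-G_0)/\overline{\delta G_3}$ tends to one along a sequence of parameters if and only if $\ln(1+\kappa)/(1+\lambda)\to0$. It suffices to consider subsequences.

If the condition holds, then either $\kappa\to0$ and Eq. (14) applies, or $\lambda\to\infty$ with $r=0$ and Eq. (17) applies. If it fails and $\lambda\to\infty$, Eq. (19) with a small fixed $r_1$ removes a finite part of the integral of $\delta G_3$, so $R$ stays below one. If it fails and $\lambda$ is bounded, then $\kappa$ is bounded away from zero. In this case put $b=(1-\theta)a+\theta a(0)$ in Eq. (12) and use $\lambda d^2\le\pi^2\overline{|a'|^2}$. This gives

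$$R\le e^{\theta^2\lambda d^2}\big[(1-\theta)^2+\pi^2\theta^2/\kappa\big],$$

which again stays below one for a small fixed $\theta>0$.

Eqs. (17) and (18) do not rely on a single relaxation time. Let the linearized collision integral be $\tau_{in}^{-1}\hat B(\chi)$, where $\hat B$ is a positive bounded operator with bounded inverse, continuous and even in $\chi$. One replaces $|\nabla u|^2$ by $\nabla u\cdot\hat B\nabla u$ in Eq. (10), $|b'|^2$ by $b'\cdot\hat B^{-1}b'$ in Eq. (11), and $|c|^2$ by $c\cdot\hat Bc$ in Eq. (24). The last term of Eq. (15) acquires the factor $\|\hat B\|$. The same steps lead to Eqs. (17) and (18), now with $\delta G_3=G_0\kappa\,a'\cdot\hat B^{-1}a'$.

The results become explicit for two identical tunnel contacts, with $E_g\ll E_c\ll T$ and with $G_0$ set by an external shunt. Each superconductor induces$^{[13]}$ a uniform pair potential $\frac12E_ge^{\pm i\chi/2}$. The levels are therefore

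$$\epsilon_\zeta(\chi)=\sqrt{\zeta^2+E_g^2\cos^2(\chi/2)},$$

and $\sum_k\to(2/\delta_0)\int_{-\infty}^\infty d\zeta$, including spin. Every level is monotonic on $[0,\pi]$, and all the assumptions on $\alpha$ hold. With $p=\sin(\chi/2)$, integration over $\zeta$ gives

$$
|\alpha'|^2=\frac\pi8\,p^2\sqrt{1-p^2},\qquad
|\alpha(\chi)-\alpha(\pi)|^2=\frac23(1-p^2)^{3/2},
$$

$$
|\alpha(\chi)-\alpha(0)|^2=\frac23\big[(2-p^2)\mathbf E(p)-2(1-p^2)\mathbf K(p)\big], \tag{25}
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $p$. Hence $\overline{\delta G_3}=G_0\kappa\lambda/12$, $d^2=2/3$ and $\rho^2/2=1/12$. At $\lambda\gg1$ and $\kappa\ge1$,

$$
\frac G{G_0}\simeq\frac{\kappa\lambda}{12}\,(p_+^3-p_-^3)\quad\text{for }\ln\kappa<\frac\lambda{12},
\qquad
\ln\frac G{G_0}\simeq\frac{E_g^3}{12\,\delta_0T^2}\quad\text{for }\ln\kappa>\frac\lambda{12}, \tag{26}
$$

where $p_\pm$ are determined by

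$$
(1-p_+^2)^{3/2}=(2-p_-^2)\mathbf E(p_-)-2(1-p_-^2)\mathbf K(p_-)=\frac{3\ln\kappa}{\lambda}. \tag{27}
$$

At small $\ln\kappa/\lambda$, the relative reduction of the Debye conductance in Eq. (26) begins as $\frac32(3\ln\kappa/\lambda)^{2/3}$. It is therefore appreciable well before saturation.

For transparent contacts, $\alpha(\chi)$ has to be taken from the Usadel density of states, and we have not evaluated it. Eq. (18) gives $\ln(G_\infty/G_0)\sim(\hbar G_N/e^2)(E_c/T)^2$. This exponent falls off as a power of $L_T/L$, whereas the equilibrium Josephson energy falls off exponentially. At $\lambda\sim1$ and finite $\kappa\gtrsim1$ we have only the bounds (11), (14) and (15), and no closed expression.

We conclude with order-of-magnitude conditions for the applicability of the model (5). The phase must be classical and adiabatic, $\hbar\Gamma(1+\lambda)\ll E_g$. The charging time of the junction capacitance must be short compared with both $\tau_{in}$ and $1/\Gamma(1+\lambda)$. Mesoscopic fluctuations of the spectrum are neglected. The rate $1/\tau_{in}$ must include the interlevel transitions caused by the voltage noise itself. If this noise is white up to frequencies $E_g/\hbar$, their rate is of order $\Gamma$, so $\kappa$ is at most of order one. The relevant results are then Eq. (14) and the case $r=0$ of Eq. (17). To reach $\kappa\gg1$ and observe the saturation, the other inelastic processes must be slow, and a capacitor must cut off the noise below $E_g/\hbar$.

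**References**

[1] F. Zhou and B. Spivak, arXiv:cond-mat/9604185.

[2] T. Liu, A. V. Andreev and B. Z. Spivak, arXiv:2212.05625, Eqs. (16) and (24).

[3] P. Virtanen, F. S. Bergeret, J. C. Cuevas and T. T. Heikkilä, arXiv:1012.4294.

[4] K. S. Tikhonov and M. V. Feigel'man, arXiv:1412.2879.

[5] L. Bonds, S.-B. Chiu, A. Andreev and B. Spivak, arXiv:2605.17667.

[6] D. V. Averin and H. T. Imam, Phys. Rev. Lett. **76**, 3814 (1996); A. Martín-Rodero, A. Levy Yeyati and F. J. García-Vidal, Phys. Rev. B **53**, R8891 (1996).

[7] Z. Dou et al., arXiv:2208.03482.

[8] D. V. Averin, A. Bardas and H. T. Imam, arXiv:cond-mat/9712102.

[9] Yu. M. Ivanchenko and L. A. Zil'berman, Sov. Phys. JETP **28**, 1272 (1969); V. Ambegaokar and B. I. Halperin, Phys. Rev. Lett. **22**, 1364 (1969).

[10] N. Argaman, arXiv:cond-mat/9709001 and arXiv:cond-mat/9903069.

[11] D. S. Dean and V. Démery, arXiv:1010.4113; V. Démery and D. S. Dean, arXiv:1104.2402.

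[12] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991). Bounding such functionals by trial potentials and trial currents is also standard; see P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (MAA, 1984), and, for activated processes, A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, J. Eur. Math. Soc. **6**, 399 (2004).

[13] W. L. McMillan, Phys. Rev. **175**, 537 (1968).
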